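\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newcommand\R{\mathbb{R}}
\renewcommand\P{\mathbb{P}}
\newcommand\E{\mathbb{E}}
\newcommand\eps{\varepsilon}
\newcommand\bxi{\boldsymbol{\xi}}
\newcommand\CA{\mathcal{A}}
\newcommand\CT{\mathcal{T}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[A short proof of concentration for real roots]{A short proof of concentration for the number of real roots of random polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aguirre, Nguyen and Wang proved exponential-type concentration for the number of real roots of random orthogonal, Elliptic and Weyl polynomials. We give a short proof of their three theorems, based on sign changes along a grid and Jensen's formula. It needs no variance estimate, no universality theorem and no two-dimensional repulsion bound. For the Elliptic and Weyl models it also removes the logarithmic loss in the exponent and applies to every interval, including $\R$.
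\end{abstract}

\maketitle

\section{Introduction}

Let $\xi_0,\dots,\xi_n$ be independent copies of a real random variable $\xi$ with $\E\xi=0$ and $\E\xi^2=1$. We study the number $N_I$ of roots in an interval $I$ of
$$F(x)=\sum_{j=0}^n\xi_jp_j(x)$$
for three classical models:
\begin{itemize}
\item orthogonal polynomials, where the $p_j$ are the orthonormal polynomials of a measure $\mu$ on $\R$;
\item Elliptic polynomials, where $p_j(x)=\sqrt{\binom nj}\,x^j$;
\item Weyl polynomials, where $p_j(x)=x^j/\sqrt{j!}$.
\end{itemize}

\subsection{Gaussian statistics and universality}
For gaussian $\xi$, the mean and variance of the root count have order $n$ in the bulk of the first model, under mild assumptions on $\mu$ \cite{LP}. They have order $\sqrt n$ in the other two \cite{Dal,DV}. Local universality extends the asymptotics of the mean to general $\xi$ \cite{DONgV,TV}, and a central limit theorem for non-gaussian Weyl polynomials was recently obtained in \cite{ANg}. Moment estimates of this kind give only polynomially small deviation probabilities.

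\section{Concentration of the statistics}

Nazarov and Sodin \cite{NS} proved exponential concentration for the number of nodal domains of a random spherical harmonic, by combining isoperimetry with the stability of the count under perturbation. For real roots, exponential concentration was established by Basu, Dembo, Feldheim and Zeitouni \cite{BDFZ} for a class of stationary gaussian processes, and by Nguyen and Zeitouni \cite{NgZ} for trigonometric polynomials. Kac polynomials are treated in \cite{CNg}. Aguirre, Nguyen and Wang \cite{ANW} extended the method of \cite{NgZ} to the three models above. The purpose of this note is to give a simpler proof of their concentration theorems.

\subsection{Results}
We say that $\xi$ is \emph{log-Sobolev} with constant $C_0$ if
$$\E\big[g(\xi)^2\log g(\xi)^2\big]-\E g(\xi)^2\,\log\E g(\xi)^2\le C_0\,\E g'(\xi)^2$$
for all smooth compactly supported $g$. As in \cite{ANW}, $n$ is large throughout.

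\begin{theorem}[Orthogonal polynomials]\label{thm:O}
Let $\mu$ be a finite positive measure with compact support, and let $a'<a<b<b'$. Assume that on $[a',b']$ the measure $\mu$ has a density lying between two positive constants, and that $\sup_j\|p_j\|_{L_\infty[a',b']}<\infty$. Assume that $|\xi|\le C_0$, or that $\xi$ is log-Sobolev with constant $C_0$. Then there is $c>0$ such that for $n^{-1/30}\le\eps\le1$
\begin{equation}\label{eqn:O}
\P\big(|N_{[a,b]}-\E N_{[a,b]}|\ge\eps n\big)\le e^{-c\eps^{13}n}.
\end{equation}
The right side may also be replaced by $e^{-\eps^Dn}$ for a suitable constant $D$.
\end{theorem}

The hypotheses in \cite{ANW} are stronger. There $\mu$ is also regular with a positive continuous density on $[a',b']$, a bounded $\xi$ is bounded away from zero, and a log-Sobolev $\xi$ has a bounded density.

\begin{theorem}[Elliptic and Weyl polynomials]\label{thm:EW}
Assume that $\xi$ is log-Sobolev with constant $C_0$ and has a density bounded by $C_0$. Then there is $c>0$ such that in both models, for every interval $I\subset\R$ and $n^{-1/30}\le\eps\le1$,
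$$\P\big(|N_I-\E N_I|\ge\eps\sqrt n\big)\le e^{-c\eps^{13}\sqrt n}.$$
\end{theorem}

This contains the Elliptic and Weyl theorems of \cite{ANW}, which have the exponent $\eps^{D_1}\sqrt n/\log^{D_2}n$ and concern particular bounded intervals.

\subsection{Further remarks}
We keep the perturbation scheme of \cite{NS,NgZ,ANW}, and shorten it in three places.
\begin{enumerate}
\item As in \cite{NS}, we first prove concentration around the median. The variance bounds that \cite{ANW} takes from universality theory are then unnecessary.
\item We test stability by the values of $F$ on a grid, which requires only a one-dimensional small ball bound. This removes the joint estimate for $(F,F')$, and also the separate isoperimetric argument showing that unstable polynomials are exponentially rare.
\item We bound the roots in the unstable region by Jensen's formula. This replaces the interpolation and interval merging argument of \cite{NgZ,ANW}. The Markov--Bernstein estimates for the Elliptic and Weyl models are replaced by a single bound on the covariance kernel.
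\end{enumerate}

The individual devices have precedents. Counting roots by sign changes goes back to Erd\H{o}s and Offord \cite{EO}, and is used for concentration in \cite{BDFZ,CNg}. That a one-dimensional small ball bound excludes double roots is the idea of Bulinskaya's lemma \cite{Bul}. Jensen's formula is combined with fractional moments of products in \cite{BDFZ}, and with one-point small ball bounds for Weyl polynomials in \cite{ANg}. Its use on dyadic discs goes back to Littlewood and Offord \cite{LO}.

Apart from textbook results, our only outside input is Theorem \ref{thm:RV}, which is not needed for Theorem \ref{thm:O}. We do not revisit the separate upper tail bound of \cite{ANW} for coefficients with only $2+\eps$ moments.

\medskip
{\bf Notations.} We write $X\ll Y$ or $X=O(Y)$ for $|X|\le CY$, and $X\asymp Y$ if $X\ll Y\ll X$. Constants depend only on $C_0$ and, in the orthogonal model, on $\mu,a,b,a',b'$. The constant $c>0$ may change from line to line. We set $\bxi=(\xi_0,\dots,\xi_n)$, and $\|\cdot\|$ is the Euclidean norm. Roots may be counted with or without multiplicity. The zero function is assigned no roots, so $0\le N_I\le n$. The proofs never use that the $\xi_j$ have the same law.

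\section{Supporting ingredients and proof method}

\subsection{Number of roots over small discs}
If $g$ is entire and $g(z_0)\neq0$, then Jensen's formula and $1/\log2<2$ give
\begin{equation}\label{eqn:Jensen}
\#\{\text{roots of $g$ in }|z-z_0|\le\rho\}\le2\log\frac{\max_{|z-z_0|\le2\rho}|g(z)|}{|g(z_0)|}.
\end{equation}

\subsection{Stability}
Let $0<\eta\le1$. The \emph{$\eta$-grid} of an interval consists of the points, endpoints included, that divide it into $\lceil\eta^{-3}\rceil$ equal pieces. It has at most $3\eta^{-3}$ points.

\begin{lemma}\label{lemma:stab}
Let $I$ be an interval of length at most $1$ with left endpoint $t$. Let $f,g$ be entire and real on $\R$. Assume that $|f|\le1/\eta$ and $|f-g|\le\eta^5$ on the disc $|z-t|\le2$, and that $|f|>3\eta^5$ on the $\eta$-grid of $I$. Then $f$ and $g$ have the same number of roots in $I$.
\end{lemma}

\begin{proof}
On the grid, $g$ has the same sign as $f$, and $|g|>2\eta^5$. On the disc $|g|\le2/\eta$, so Cauchy's estimate gives $|g''|\le4/\eta$ on $[t,t+1]$. Suppose that a piece $[x,y]$ contains two roots $x_1,x_2$ of $g$, or a double root $x_1=x_2$. The remainder formula for linear interpolation gives
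$$|g(x)|\le\tfrac12\max_{[x,y]}|g''|\cdot|x-x_1||x-x_2|\le2\eta^{-1}\eta^6=2\eta^5,$$
a contradiction. So the number of roots of $g$ in $I$ equals its number of sign changes along the grid. The same holds for $f$, and the signs agree.
\end{proof}

\subsection{Geometric concentration}
We recall two standard cases of the bound $\P(\pm(G(\bxi)-\E G(\bxi))\ge u)\le e^{-\lambda u^2}$, $u\ge0$; see \cite{L}. If $\xi$ is log-Sobolev and $G$ is $1$-Lipschitz, it holds with $\lambda=1/C_0$ (Herbst). In particular $\E|\xi|^3\ll1$. If changing one coordinate changes $G$ by at most $\Delta$, it holds with $\lambda=2/((n+1)\Delta^2)$ (McDiarmid). The following consequence is well known.

\begin{lemma}\label{lemma:conc}
If $\P(\bxi\in\CA)\ge1/4$, then $\P(\operatorname{dist}(\bxi,\CA)\ge r)$ is at most $4e^{-cr^2}$ for log-Sobolev $\xi$, and at most $4e^{-cr^4/n}$ for bounded $\xi$.
\end{lemma}

\begin{proof}
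Considering separately $\E G\ge u/2$ and $\E G<u/2$, we get $\P(G=0)\P(G\ge u)\le e^{-\lambda u^2/4}$. In the log-Sobolev case take $G=\operatorname{dist}(\cdot,\CA)$. In the bounded case we may assume $\CA\subset[-C_0,C_0]^{n+1}$, and we take $G=\operatorname{dist}(\cdot,\CA)^2$, for which $\Delta=4C_0^2$ on this cube.
\end{proof}

\subsection{Proof method: a general criterion}
In each model we rescale $F$ so that its roots have spacing of order one. This leads to the following setting.

Let $N\ge\sqrt n$, and let $J$ be a closed interval of length at most $N-1$ with left endpoint $t_0$. Put $t_k=t_0+k$. The nonempty sets $J_k=J\cap[t_k,t_{k+1})$ are called \emph{cells}, and there are at most $N$ of them. For $v\in\R^{n+1}$ let
$$f_v=\sum_{j=0}^nv_j\phi_j,$$
where the $\phi_j$ are entire and real on $\R$. Let $Z(v)$ be the number of roots of $f_v$ in $J$, and assume $Z\le n$. Suppose that for each cell we are given a seminorm $M_k$ on $\R^{n+1}$ with
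$$M_k(v)\ge\max_{|z-t_k|\le2}|f_v(z)|,\qquad\text{and put}\quad M(v)=\Big(\sum_kM_k(v)^2\Big)^{1/2}.$$
We call $v$ \emph{$\delta$-tame} if $M(v)^2\le N/\delta$, and $|f_v(t_k)|\ge\delta^3$ for all but at most $\delta N$ cells.

\begin{proposition}\label{prop:main}
Assume that $\xi$ is log-Sobolev, or that $\xi$ is bounded and $N\ge n$. Assume that the following hold with a constant $C\ge1$.
\begin{itemize}
\item[(A)] $M(v)^2\le C\|v\|^2$ for all $v$, and $\E M(\bxi)^2\le CN$.
\item[(B)] $\P(|f_{\bxi}(t)|\le s)\le Cs$ for all $t\in J$ and $s\ge N^{-1/2}$.
\item[(C)] Call $v$ \emph{$\delta$-exceptional} if it is $\delta$-tame and some family of at most $\delta N$ cells contains more than $C\delta\log(1/\delta)N$ roots of $f_v$. For $0<\delta\le1/C$, the vector $\bxi$ is $\delta$-exceptional with probability at most $Ce^{-\delta N}$.
\end{itemize}
Then there is $c=c(C,C_0)>0$ such that for $N^{-1/14}\le\eps\le1$
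$$\P\big(|Z(\bxi)-\E Z(\bxi)|\ge\eps N\big)\le e^{-c\eps^{13}N}.$$
\end{proposition}

\begin{proof}
Put $\delta=c_1\eps^{13/12}$ and $\eta=(\delta/(200C))^{1/2}$, where the constant $c_1>0$ is so small that
$$\delta\le\frac1{40C},\qquad\delta^3\le2\eta^5,\qquad C\delta\log(1/\delta)\le\frac\eps3.$$
Note that $\eta^5\gg N^{-1/5}$, so (B) applies with $s=3\eta^5$.

\emph{Step 1: typical vectors.} Call the cell $J_k$ \emph{bad} for $v$ if $M_k(v)>1/\eta$, or if $|f_v|\le3\eta^5$ somewhere on its $\eta$-grid. By (A) and (B), the expected number of bad cells for $\bxi$ is at most
$$\eta^2\cdot CN+N\cdot3\eta^{-3}\cdot3C\eta^5=\delta N/20.$$
Let $\CT$ be the set of $v$ that have at most $\delta N/2$ bad cells, satisfy $M(v)^2\le N/(4\delta)$, and are not $\delta$-exceptional. By Markov's inequality and (C),
$$\P(\bxi\in\CT)\ge1-\tfrac1{10}-\tfrac1{10}-o(1)\ge\tfrac34.$$

\emph{Step 2: perturbation.} Let $v\in\CT$, and let $w$ be a vector that is not $\delta$-exceptional and satisfies $\|w-v\|\le\eta^6\sqrt N$. We claim that
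\begin{equation}\label{eqn:close}
|Z(w)-Z(v)|\le\eps N/3.
\end{equation}
By (A) we have $M(w-v)^2\le C\eta^{12}N$. Hence at most $C\eta^2N\le\delta N/2$ cells have $M_k(w-v)>\eta^5$. Let $S$ consist of these cells and the bad cells of $v$, so that $|S|\le\delta N$. By Lemma \ref{lemma:stab}, $f_v$ and $f_w$ have equally many roots in each cell outside $S$.

For cells outside $S$ we also have $|f_v(t_k)|,|f_w(t_k)|\ge2\eta^5\ge\delta^3$. Moreover $M(w)\le M(v)+M(w-v)\le\sqrt{N/\delta}$. So $v$ and $w$ are both $\delta$-tame. Neither is $\delta$-exceptional, so each of $f_v,f_w$ has at most $\eps N/3$ roots in the cells of $S$. This proves \eqref{eqn:close}.

\emph{Step 3: conclusion.} Let $m$ be a median of $Z(\bxi)$. The sets $\CT\cap\{Z\le m\}$ and $\CT\cap\{Z\ge m\}$ each have probability at least $1/4$. If $\bxi$ is not $\delta$-exceptional and its distance to each of them is less than $\eta^6\sqrt N$, then $|Z(\bxi)-m|\le\eps N/3$ by \eqref{eqn:close}. So (C) and Lemma \ref{lemma:conc} give
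$$\P\big(|Z(\bxi)-m|>\eps N/3\big)\le Ce^{-\delta N}+8e^{-c\eta^{24}N}\le e^{-c'\eps^{13}N},$$
because $\eta^{24}\asymp\eps^{13}$ and $\eps^{13}N\ge N^{1/14}$. Since $0\le Z\le N^2$, this bound also yields $|\E Z(\bxi)-m|\le\eps N/3+o(1)$. The proposition follows.
\end{proof}

\section{Orthogonal polynomials: proof of Theorem \ref{thm:O}}

After an affine change of variable, $[a',b']=[-1,1]$. Take $N=n+2$ and
$$\phi_j(t)=N^{-1/2}\sin(\pi t/N)\,p_j(\cos(\pi t/N)),\qquad J=\{t\in[0,N]:\cos(\pi t/N)\in[a,b]\}.$$
Then $Z(\bxi)=N_{[a,b]}$, the length of $J$ is $\gamma N$ for a constant $\gamma\in(0,1)$, and $\sin(\pi t/N)\gg1$ on $J$.

\subsection{Properties of orthogonal polynomials}
We begin with (A). Define
$$M_k(v)=e^8\sup_{d\ge0}4^{-d}|f_v^{(d)}(t_k)|.$$
By Taylor expansion,
\begin{equation}\label{eqn:growth}
|f_v(t_k+z)|\le M_k(v)\,e^{4|z|-8}\qquad(z\in\mathbb C),
\end{equation}
so these seminorms are admissible. Write $f_v(t)=\sum_{|l|<N}c_le^{i\pi lt/N}$ and $P=\sum_jv_jp_j$. Parseval's identity and the lower bound on the density of $\mu$ give
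$$\pi N\sum_l|c_l|^2=\int_{-1}^1P(x)^2\sqrt{1-x^2}\,dx\ll\int P^2\,d\mu=\|v\|^2.$$
The frequencies $l$ are distinct modulo $2N$. Hence, uniformly in $d$,
$$\sum_{k=0}^{2N-1}|f_v^{(d)}(t_k)|^2=2N\sum_l|c_l|^2|\pi l/N|^{2d}\ll\pi^{2d}\|v\|^2.$$
Thus $M(v)^2\ll\sum_d(\pi/4)^{2d}\|v\|^2\ll\|v\|^2$. As $\E\|\bxi\|^2=n+1$, both parts of (A) follow.

For (B) we need the classical bound
\begin{equation}\label{eqn:Christoffel}
\sum_{j=0}^np_j(x)^2\gg n\qquad(x\in[a,b]),
\end{equation}
whose proof we recall. Let $m\in\{n,n+1\}$ be odd, let $T_m$ be the Chebyshev polynomial, and let $R$ be the diameter of the support of $\mu$. Put $q(y)=T_m(u)/u$ with $u=(y-x)/R$. This is a polynomial of degree at most $n$. Since $|T_m(\sin\theta)|=|\sin m\theta|$, we have $|q(x)|=m$, and $|q(y)|\le\min(m,R/|y-x|)$ on the support. The upper bound on the density then gives $\int q^2\,d\mu\ll m$. Expanding $q$ in the basis $(p_j)$ and using Cauchy--Schwarz, we get $m^2\le\sum_{j\le n}p_j(x)^2\int q^2\,d\mu$. This proves \eqref{eqn:Christoffel}.

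So for $t\in J$ we have $\sum_j\phi_j(t)^2\gg1$, while $\max_j|\phi_j(t)|\ll N^{-1/2}$ by hypothesis. The Berry--Esseen theorem gives $\P(|f_{\bxi}(t)|\le s)\ll s+N^{-1/2}$, which is (B).

\subsection{Exceptional polynomials}
In this model there are no exceptional vectors at all.

\begin{lemma}\label{lemma:runs}
Let $0<\delta<\min(\gamma/2,1/e)$ and let $v$ be $\delta$-tame. Then any family of at most $\delta N$ cells contains at most $84\,\delta\log(1/\delta)N$ roots of $f_v$.
\end{lemma}

\begin{proof}
Add to the family every cell with $|f_v(t_k)|<\delta^3$. It now has at most $2\delta N<\gamma N$ members, so it omits some cell. Split it into maximal runs of consecutive cells.

A run of $\ell$ cells is adjacent to some cell $J_k$ outside the family. Then $|f_v(t_k)|\ge\delta^3$, and the run lies within distance $2\ell$ of $t_k$. By \eqref{eqn:Jensen} and \eqref{eqn:growth}, the number of roots in the run is at most
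$$2\log\big(\delta^{-3}M_k(v)e^{16\ell}\big)\le32\ell+8\log(1/\delta)+2\delta^2M_k(v)^2,$$
where we used $\log x\le x^2$ with $x=\delta M_k(v)$. The runs have total length at most $2\delta N$, and each $k$ serves at most two runs. Since $M(v)^2\le N/\delta$, the sum over all runs is at most $64\delta N+16\delta\log(1/\delta)N+4\delta N$.
\end{proof}

\subsection{Completion of the proof}
Conditions (A), (B) and (C) hold for a large constant $C$. Proposition \ref{prop:main}, applied with $\eps/2$, gives \eqref{eqn:O}.

It remains to absorb $c$ into a power of $\eps$, which needs an argument only for $\eps$ near $1$. It suffices to find a constant $\kappa>0$ with
\begin{equation}\label{eqn:mean}
\kappa n\le\E N_{[a,b]}\le(1-\kappa)n.
\end{equation}
Indeed, the event in \eqref{eqn:O} is then empty for $\eps>1-\kappa$. For $\eps\le1-\kappa$ we have $\eps^D\le c\eps^{13}$ once $D$ is large.

The Christoffel--Darboux formula and the boundedness of the $p_j$ give $|\E F(x)F(y)|\ll1/|x-y|$ on $[a,b]$. Take $y=x+L/n$ with $L$ a large constant. By \eqref{eqn:Christoffel}, the correlation of $F(x)$ and $F(y)$ lies in $[-1/2,1/2]$. A centered gaussian pair with such a correlation has opposite signs with probability at least $1/3$. By Lindeberg's central limit theorem, $F$ therefore has a root in $(x,y)$ with probability at least $1/3-o(1)$, uniformly in $x$. Summing over disjoint intervals gives $\E N_{[a,b]}\gg n$. In the same way $\E N_{I'}\gg n$ for a fixed closed interval $I'\subset(b,1)$ of positive length. Since $N_{[a,b]}+N_{I'}\le n$, we obtain \eqref{eqn:mean}. \qed

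\section{Elliptic and Weyl polynomials: proof of Theorem \ref{thm:EW}}

We cut $I$ at $0$, and in the Weyl model also at $\pm\sqrt n$. This gives at most four pieces. Replacing $\xi_j$ by $(-1)^j\xi_j$ reflects the roots, so we need only consider pieces in $[0,\infty)$. As $\eps^{13}\sqrt n\ge n^{1/15}$, it is enough to prove for each such piece $I$ that
\begin{equation}\label{eqn:piece}
\P\big(|N_I-\E N_I|\ge\eps\sqrt n/4\big)\le e^{-c\eps^{13}\sqrt n}.
\end{equation}

\subsection{Small values}
We use the following theorem of Rudelson and Vershynin.

\begin{theorem}[{\cite[Theorem 1.1]{RV}}]\label{thm:RV}
Let $\bxi$ have independent coordinates with densities bounded by $C_0$. Its orthogonal projection onto any $s$-dimensional subspace has density at most $(C_1C_0)^s$ on that subspace, where $C_1$ is an absolute constant.
\end{theorem}

Bounds on joint densities control the denominators in \eqref{eqn:Jensen} as follows. Write $\log^+=\max(\log,0)$.

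\begin{lemma}\label{lemma:small}
Let $X_1,\dots,X_m$ be real random variables. Assume that for each $s$, any $s$ of them have a joint density bounded by $K^s$. Then for $\delta,u>0$
$$\P\Big(\sum_k\log^+\frac\delta{|X_k|}\ge u\Big)\le e^{4K\delta m-u/2}.$$
\end{lemma}

\begin{proof}
Let $h(x)=(\delta/|x|)^{1/2}\mathbf 1_{|x|\le\delta}$, so that $\int h=4\delta$. Expanding the product below, we get
$$\E\exp\Big(\frac12\sum_k\log^+\frac\delta{|X_k|}\Big)\le\E\prod_k\big(1+h(X_k)\big)\le(1+4K\delta)^m.$$
Now apply Markov's inequality.
\end{proof}

\subsection{Properties of Elliptic and Weyl polynomials}
In the Elliptic model we substitute $x=\tan(t/\sqrt n)$ and set
$$\phi_j(t)=\sqrt{\tbinom nj}\,\sin^j(t/\sqrt n)\cos^{n-j}(t/\sqrt n),\qquad r(z)=\cos^n(z/\sqrt n),\qquad T=[0,\pi\sqrt n/2],$$
with $\phi_j=0$ for $j>n$. In the Weyl model we set $x=t$ and
$$\phi_j(t)=e^{-t^2/2}\,t^j/\sqrt{j!}\quad(j\ge0),\qquad r(z)=e^{-z^2/2},\qquad T=[0,\sqrt n].$$
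We postpone the Weyl pieces $I\subset[\sqrt n,\infty)$ to Subsection \ref{sub:outer}. Every other piece corresponds, up to its endpoints, to a closed interval $J\subset T$. Since $\xi$ has a density, $N_I=Z(\bxi)$ almost surely. Take $N=2\sqrt n$ and $M_k(v)=\max_{|z-t_k|\le2}|f_v(z)|$.

In both models
\begin{equation}\label{eqn:kernel}
\sum_{j\ge0}\phi_j(z)\overline{\phi_j(w)}=r(z-\bar w),\qquad|r(x+iy)|\ll e^{-cx^2}\quad\text{for }|x|\le2\sqrt n,\ |y|\le6.
\end{equation}
The identity is the binomial or the exponential series. The bound is clear in the Weyl case. In the Elliptic case it follows from $|\cos(\alpha+i\beta)|^2=1-\sin^2\alpha+\sinh^2\beta\le\exp(\sinh^2\beta-\sin^2\alpha)$.

To prove (A), fix $v$ and let $z_k$ be a point where the maximum $M_k(v)$ is attained. By \eqref{eqn:kernel}, the Gram matrix of the vectors $(\phi_j(z_k))_{j\ge0}$ has entries $O(e^{-c(k-l)^2})$. Its absolute row sums, and hence its operator norm, are $O(1)$. So $M(v)^2=\sum_k|f_v(z_k)|^2\ll\|v\|^2$. Also, by the mean value inequality,
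$$\E M_k(\bxi)^2\le\frac1\pi\int_{|z-t_k|\le3}\E|f_{\bxi}(z)|^2\,dA(z)\le\frac1\pi\int_{|z-t_k|\le3}r(z-\bar z)\,dA(z)\ll1.$$

The case $s=1$ of the next lemma gives (B).

\begin{lemma}\label{lemma:density}
There are constants $K$ and $L\in\mathbb N$ such that the values of $f_{\bxi}$ at any $s$ points of $T$, pairwise at least $L$ apart, have a joint density bounded by $K^s$.
\end{lemma}

\begin{proof}
For $t\in T$ the variance of $f_{\bxi}(t)$ is at least $1/3$. Indeed, it equals $1$ in the Elliptic model, and in the Weyl model it equals
$$\P(\mathrm{Poisson}(t^2)\le n)\ge\P(\mathrm{Poisson}(n)\le n)=1/2+o(1).$$
Since all $\phi_j$ are nonnegative on $T$, the covariance of $f_{\bxi}(t)$ and $f_{\bxi}(t')$ lies between $0$ and $r(t-t')$. For large $L$, the off-diagonal row sums of the covariance matrix $\Sigma$ of our $s$ values are therefore at most $1/12$. So the eigenvalues of $\Sigma$ are at least $1/4$.

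Write the vector of values as $V\bxi$, so that $VV^{\mathsf T}=\Sigma$. The matrix $U=\Sigma^{-1/2}V$ has orthonormal rows. By Theorem \ref{thm:RV}, the vector $V\bxi=\Sigma^{1/2}U\bxi$ has density at most $(C_1C_0)^s/\sqrt{\det\Sigma}\le(2C_1C_0)^s$.
\end{proof}

\subsection{Exceptional polynomials}
Let $0<\delta\le1/e$ and $Y_k=\log^+(\delta/|f_{\bxi}(t_k)|)$. By Lemma \ref{lemma:density}, we may apply Lemma \ref{lemma:small} to each residue class of $k$ modulo $L$, with $u=(8K+2)\delta N$. So with probability at least $1-Le^{-\delta N}$ we have $\sum_kY_k\le L(8K+2)\delta N$. By \eqref{eqn:Jensen} and $\log x\le x^2$, the number of roots in $J_k$ is at most
$$2\log\frac{M_k(\bxi)}{|f_{\bxi}(t_k)|}\le2\delta^2M_k(\bxi)^2+4\log(1/\delta)+2Y_k.$$
If in addition $\bxi$ is $\delta$-tame, the sum of these bounds over at most $\delta N$ cells is $O(\delta\log(1/\delta)N)$. This is (C). Proposition \ref{prop:main}, applied with $\eps/8$, now gives \eqref{eqn:piece}, with constants independent of $J$.

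\subsection{Weyl roots beyond $\sqrt n$ and completion of the proof}\label{sub:outer}
Finally let $F$ be the Weyl polynomial and $I\subset[\sqrt n,\infty)$. Under $x=\sqrt n/y$, the roots of $F$ in $I$ become roots in $(0,1]$ of
$$Q(y)=\sum_{j=0}^n\xi_{n-j}b_jy^j,\qquad b_j=\Big(\frac{n!}{(n-j)!\,n^j}\Big)^{1/2}\in[n^{-j/2},1].$$
Let $m=\lceil\log_2n\rceil$. Put $y_k=1-2^{-k}$ for $0\le k\le m$, and $y_{m+1}=1$. The discs $|z-y_k|\le2(y_{k+1}-y_k)$ lie in $|z|\le1+1/n$, where $|Q|\le e\sqrt{n+1}\,\|\bxi\|$. Lemma \ref{lemma:conc}, applied to the ball of radius $2\sqrt{n+1}$, shows that this is at most $n^2$ with probability at least $1-e^{-n}$. In that case \eqref{eqn:Jensen} gives
$$N_I\le2\sum_{k=0}^m\log\frac{n^2}{|Q(y_k)|}.$$

Choose $s$ of the values $Q(y_0),\dots,Q(y_m)$ and condition on $\xi_0,\dots,\xi_{n-s}$. These values are then an affine image of the other $s$ coefficients, with matrix $(b_jy_k^j)$, $0\le j<s$. The $y_k$ are at least $1/(2n)$ apart. By Vandermonde's formula, the determinant has absolute value at least $(2n^{3/2})^{-s(s-1)/2}\ge n^{-ms}$. So the joint density is at most $K_n^s$, where $K_n=C_0n^m$.

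Apply Lemma \ref{lemma:small} with $\delta=1/K_n$ and $u=\eps\sqrt n/20$. Outside an event of probability $e^{-n}+e^{4(m+1)-u/2}\le e^{-c\eps\sqrt n}$, we get
$$N_I\le2(m+1)\log(n^2K_n)+2u=O(\log^3n)+\eps\sqrt n/10\le\eps\sqrt n/8.$$
Since $N_I\le n$ always, it follows that $\E N_I\le\eps\sqrt n/8+o(1)$. Thus, outside that event, both $N_I$ and $\E N_I$ lie in $[0,\eps\sqrt n/4)$. This proves \eqref{eqn:piece} for the remaining pieces, and hence Theorem \ref{thm:EW}. \qed

\end{document}
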